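\documentclass[a4paper,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage[UKenglish]{babel}
\usepackage{mathtools,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand\R{\mathbf R}
\newcommand\N{\mathbf N}
\newcommand\Hn{\mathcal H^{n-1}}
\newcommand\dd{\mathop{}\!\mathrm d}
\newcommand\eps{\varepsilon}
\DeclareMathOperator\dist{dist}
\DeclareMathOperator\Div{div}
\DeclareMathOperator\id{id}
\DeclareMathOperator\Per{Per}

\numberwithin{equation}{section}

\begin{document}

\title[Almgren's problem for quasi-convex potentials]{Almgren's problem for quasi-convex potentials and the topology of equilibrium crystals}
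\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider crystals and liquid drops which minimise a surface energy plus a potential energy at fixed volume. The general form of a problem attributed to Almgren asks whether they are convex, or at least connected, when the potential has convex sublevel sets. We show that the answer is negative in every dimension $n\geq2$, for every surface tension and every prescribed volume. In fact, any compact polyhedron of $\R^{n-1}$ is a retract of all minimisers for a suitable polynomial potential with uniformly convex sublevel sets. In three dimensions, a drop can thus have arbitrarily many components and handles. We also prove that no non-convex reparametrisation of convex potentials preserves connectedness. In particular, it fails for the powers $\psi^\alpha$ of uniformly convex functions, for every $\alpha\in(0,1)$.
\end{abstract}

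\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A drop of liquid left to itself is round, and a crystal left to itself takes the convex shape given by Wulff's construction~\cite{Taylor}. An external field deforms these shapes, the classical example being a drop or a crystal resting on a table under gravity~\cite{Finn,ATZ}. At the opposite extreme, when surface tension is negligible, the material fills a sublevel set of the potential. If these sublevel sets are convex, then each of the two energies, taken separately, selects a convex body. It is natural to expect the same of their sum.

This expectation is the subject of a problem attributed to Almgren~\cite{McCann}. Figalli and Maggi~\cite[p.~146]{FM} state it in the following form.
\begin{quote}
\emph{If the potential $g$ is convex (or, more generally, if the sub-level sets $\{g<t\}$ are convex), are minimizers convex or, at least, connected?}
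\end{quote}
We call a function with convex sublevel sets \emph{quasi-convex.}

For convex potentials, the known results point to a positive answer. McCann~\cite{McCann}, building on unpublished work of Okikiolu, showed that planar minimisers have convex components, and that there is only one component when the data are centrally symmetric. De~Philippis and Goldman~\cite{DPG} proved connectedness in every dimension, for smooth elliptic surface tensions and smooth strictly convex potentials, and deduced convexity in the plane. For large volumes, convexity follows from the work of Caselles and Chambolle~\cite{CC}; see also~\cite{ACC} and the recent proof by Bagagiolo, De~Philippis, and Goldman~\cite{BDG}.

There is evidence in the same direction for quasi-convex potentials. Minimisers are then outward minimising, hence mean convex, and in the plane they are finite unions of convex sets~\cite{FM,Indrei}. For small volumes they are connected whatever the potential, and they are convex in the plane or for smooth elliptic data~\cite{FM}. Indrei gave a positive answer in one dimension~\cite{Indrei1d}. He also gave one in the plane~\cite{Indrei} under an additional hypothesis, which excludes convex sets that are in equilibrium under translations away from the minimum of the potential. We refer to~\cite{IK} for related work in three dimensions. To our knowledge, the question for quasi-convex potentials has remained undecided in every dimension $n\geq2$.

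We answer this question in the negative, and show that minimisers can have very complicated topology. Given any compact subset of a hyperplane, there is a quasi-convex polynomial for which every minimiser, after a dilation, contains that set and lies in a prescribed neighbourhood of it (Theorem~\ref{thm:shape}). The surface tension is arbitrary: it may be isotropic or crystalline, and it need not be even. As a consequence, the Betti numbers $b_0,\dots,b_{n-2}$ of minimisers can all be arbitrarily large (Corollary~\ref{cor:betti}). This range of degrees is optimal, since minimisers have no cavities. Our second result concerns potentials $\Phi\circ\psi$, where $\psi$ is convex and the increasing function~$\Phi$ is fixed in advance. Arbitrarily many components occur as soon as $\Phi''$ is negative at a single point (Theorem~\ref{thm:sharp}), so that in this family the theorem of De~Philippis and Goldman cannot be extended at all (Corollary~\ref{cor:iff}). None of our potentials is convex, and we do not address the convexity of minimisers for convex potentials in dimensions $n\geq3$.

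The examples are thin. A steep potential confines the crystal between two nearby plates, and there it feels only the average of the potential across the gap. In contrast to convexity and to log-concavity~\cite{BL}, quasi-convexity does not survive averaging. We make this dimension reduction rigorous by means of vector fields which interpolate between the plates. Such an interpolation, followed by an integration by parts, is used by Dondl, Pastewka, Sciaraffia, and Wang~\cite[Section~3]{DPSW} to determine the region wetted by a liquid in a thin gap. We need an anisotropic version for perfectly non-wetting plates, with local and quantitative conclusions, and we prove it below. The main construction is that of a quasi-convex function whose average has a prescribed sign everywhere except in finitely many narrow strips. A hierarchy of scales ensures that surface tension closes up these strips, while it is too weak to affect the rest of the pattern.

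Section~\ref{sec:setting} introduces the energy and contains the precise statements, which are then proved in Section~\ref{sec:proofs}. The standard facts on sets of finite perimeter that we use are gathered in Appendix~\ref{sec:appendix}.

\section{Mathematical setting and main results}\label{sec:setting}

Let $n=d+1\geq2$. We write points of $\R^n$ as $y=(x,t)\in\R^d\times\R$, and we identify $\R^d$ with $\R^d\times\{0\}$. Open balls are denoted by $B_r(y)$ in $\R^n$ and by $D_r(x)$ in $\R^d$, the centre being omitted when it is the origin. We also set $C_r(x)\coloneqq D_r(x)\times\R$.

A \emph{surface tension} is a convex, positively one-homogeneous function $f\colon\R^n\to[0,\infty)$ which vanishes only at the origin. For a set $E$ of finite volume and finite perimeter, with reduced boundary $\partial^*\!E$ and outward unit normal $\nu_E$, and for a Borel set~$A$, let
\[
    P_f(E,A)\coloneqq\int_{\partial^*\!E\cap A}f(\nu_E)\dd\Hn ,\qquad P_f(E)\coloneqq P_f(E,\R^n).
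\]
Liquid drops correspond to $f(\nu)=|\nu|$. Given a continuous \emph{potential} $g\colon\R^n\to\R$ which tends to $+\infty$ at infinity, and a volume $m>0$, the equilibrium shapes are the solutions of
\begin{equation}\label{eq:problem}
    \min\biggl\{P_f(E)+\int_Eg\dd y : E\subset\R^n,\ |E|=m\biggr\}.
\end{equation}
They exist by the direct method. In order to speak of their topology, we always identify a minimiser with the set of its points of density one.

Our first result says that the shape of the minimisers can be prescribed along a hyperplane.

\begin{theorem}\label{thm:shape}
    Let $n\geq2$, let $f$ be a surface tension, and let $m>0$. For every non-empty compact set $X\subset\R^{n-1}$ and every $\delta>0$, there exist $\ell>0$ and polynomials $\psi\colon\R^n\to[0,\infty)$ and $\Phi\colon\R\to\R$, with
    \[
        D^2\psi\geq\id ,\qquad \inf_\R\Phi'>0 ,
    \]
    such that every minimiser $E$ of~\eqref{eq:problem} for $g=\Phi\circ\psi$ satisfies
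    \begin{equation}\label{eq:inclusions}
        X\subset\ell^{-1}E\subset X+B_\delta .
    \end{equation}
\end{theorem}

The potential in Theorem~\ref{thm:shape} is a coercive polynomial with a single critical point, which is a non-degenerate minimum. Its other non-empty level sets are convex hypersurfaces with positive principal curvatures.

\begin{corollary}[Topology of minimisers]\label{cor:betti}
    Let $n\geq2$, let $f$ be a surface tension, and let $m>0$. For every non-empty compact polyhedron $X\subset\R^{n-1}$, there is a coercive quasi-convex polynomial $g$ such that every minimiser $E$ of~\eqref{eq:problem} retracts onto a dilated copy of~$X$. In particular, given $k\in\N$, one can choose $g$ so that the Betti numbers of every minimiser satisfy
    \[
        b_j(E)\geq k ,\qquad j=0,\dots,n-2 .
    \]
    \begin{proof}
        A compact polyhedron $X$ is a retract of $X+B_\delta$ for some $\delta>0$. By~\eqref{eq:inclusions}, this retraction restricts to a retraction of $\ell^{-1}E$ onto~$X$. Hence the singular homology of $X$ injects into that of $\ell^{-1}E$. For the last assertion, let $X$ be the disjoint union, over $j=0,\dots,n-2$, of $k$ copies of the boundary of a $(j+1)$-dimensional simplex.
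    \end{proof}
\end{corollary}

\begin{remark}
    The degree $n-1$ cannot be included. Consider, for instance, a liquid drop in a smooth quasi-convex potential in dimension $n\leq7$. It is a bounded open set with smooth boundary, and every set containing it has at least the same perimeter (see~\cite[Appendix~B]{FM} and~\cite[Theorem~2.1]{DPG}). Filling in a cavity would lower the perimeter. The complement of the drop is therefore connected, and $b_{n-1}(E)=0$ by Alexander duality. For the same reason, Corollary~\ref{cor:betti} is false for polyhedra of~$\R^n$.
\end{remark}

In Theorem~\ref{thm:shape}, the function $\Phi$ depends on $X$ and is close to a step function. One might hope that connectedness is restored for milder reparametrisations. The next theorem rules this out.

\begin{theorem}\label{thm:sharp}
    Let $\Phi\colon(0,\infty)\to(0,\infty)$ satisfy
    \begin{equation}\label{eq:Phi}
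        \Phi\in C^2 ,\qquad \Phi'>0 ,\qquad \lim_{s\to\infty}\Phi(s)=\infty ,
    \end{equation}
    and suppose that $\Phi$ is not convex. Then, for every $n\geq2$, every surface tension~$f$, and every $k\in\N$, there exist a smooth uniformly convex function $\psi\colon\R^n\to(0,\infty)$ and a volume $m>0$ such that every minimiser of~\eqref{eq:problem} for $g=\Phi\circ\psi$ has at least $k$ connected components. If $\Phi(s)=s^\alpha$ with $\alpha\in(0,1)$, then $m$ can be prescribed arbitrarily.
\end{theorem}

Combined with the theorem of De~Philippis and Goldman, this gives a characterisation.

\begin{corollary}\label{cor:iff}
    Let $n\geq2$, let $f$ be smooth away from the origin and uniformly elliptic, and let $\Phi\colon(0,\infty)\to(0,\infty)$ satisfy~\eqref{eq:Phi}. The minimisers of~\eqref{eq:problem} for $g=\Phi\circ\psi$ are connected for all $m>0$ and all smooth uniformly convex $\psi>0$ if, and only if, $\Phi$ is convex.
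    \begin{proof}
        By~\cite[Theorem~1.1]{DPG}, minimisers are connected whenever $f$ is uniformly elliptic and of class $C^{3,\gamma}$ away from the origin, and $g$ is coercive, strictly convex, and locally of class $C^{1,\gamma}$. This applies to $g=\Phi\circ\psi$ if $\Phi$ is convex. The converse is Theorem~\ref{thm:sharp}.
    \end{proof}
\end{corollary}

\section{Proofs}\label{sec:proofs}

Both theorems rest on Proposition~\ref{prop:selection}, which locates the minimisers in a wide gap by comparing the pressure with a neutral one. Neutral pressures are provided by Lemmas~\ref{lem:wedge} and~\ref{lem:flat}. The first of these suffices for Theorem~\ref{thm:sharp}. For Theorem~\ref{thm:shape}, we combine the second with the layered construction of Proposition~\ref{prop:layers} and the polynomial approximation of Lemma~\ref{lem:polynomial}.

We fix the surface tension $f$ and set
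\[
    a\coloneqq\min_{|\nu|=1}f(\nu),\qquad b\coloneqq\max_{|\nu|=1}f(\nu),\qquad \lambda\coloneqq f(e_n)+f(-e_n),\qquad \kappa\coloneqq\frac a{16}.
\]
The function $f$ is the support function of the Wulff shape
\[
    W\coloneqq\{z\in\R^n : z\cdot\nu\leq f(\nu)\text{ for all }\nu\in\R^n\},
\]
and $\overline B_a\subset W\subset\overline B_b$.

It is convenient to drop the volume constraint. For a function $p$ which is bounded above, and which we think of as a pressure, let
\[
    F_p(E)\coloneqq P_f(E)-\int_Ep\dd y .
\]
We return to Problem~\eqref{eq:problem} by the following two observations.

\begin{lemma}\label{lem:scaling}
    \textup{(i)} Suppose that $F_p$ has a minimiser of volume $m>0$, and let $g=c-p$ for a constant~$c$. Then every minimiser of~\eqref{eq:problem} for this $g$ and this $m$ minimises~$F_p$.

    \textup{(ii)} Let $\ell>0$. A set $E$ solves~\eqref{eq:problem} for $g$ and $m$ if, and only if, $\ell E$ solves it for the potential $\ell^{-1}g(\cdot/\ell)$ and the volume $\ell^nm$.
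    \begin{proof}
        In~(i), the energy in~\eqref{eq:problem} equals $F_p+cm$ on sets of volume~$m$, and one of these sets minimises~$F_p$. In~(ii), the dilation multiplies the energy of every set by~$\ell^{n-1}$.
    \end{proof}
\end{lemma}

By a \emph{gap} we mean a convex body of the form
\[
    \Omega=\{(x,t) : x\in\omega,\ 0\leq t\leq h(x)\},
\]
where $\omega\subset\R^d$ is a convex body and $h$ is an affine function with $1\leq h\leq2$ on~$\omega$. We denote by $\Pi$ the union of its two \emph{plates} $\Omega\cap\{t=0\}$ and $\Omega\cap\{t=h(x)\}$. Thus we keep the thickness of order one, and $\omega$ will be large.

\begin{definition}
    A function $\mu\in L^\infty(\Omega)$ is a \emph{neutral pressure} for the gap $\Omega$ if every set $H\subset\Omega$ of finite perimeter satisfies
    \begin{equation}\label{eq:neutral}
        P_f(H,\Pi)-\int_{\partial^*\!H\setminus\Pi}f(-\nu_H)\dd\Hn\leq\int_H\mu\dd y\leq P_f(H).
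    \end{equation}
\end{definition}

Neutral pressures come from calibrations (cf.~\cite{ACC}). Suppose that $Z$ is a Lipschitz vector field on $\Omega$ such that
\begin{equation}\label{eq:calibration}
    Z\in W\quad\text{in }\Omega ,\qquad Z\cdot\nu_\Omega=f(\nu_\Omega)\quad\Hn\text{-a.e.\ on }\Pi .
\end{equation}
Then $\Div Z$ is neutral. This follows from the divergence theorem on~$H$, because $-f(-\nu)\leq Z\cdot\nu\leq f(\nu)$ for all~$\nu$, while $\nu_H=\nu_\Omega$ almost everywhere on $\partial^*\!H\cap\Pi$. The simplest such field is linear across the gap, as in~\cite{DPSW}.

\begin{lemma}\label{lem:wedge}
    Every gap has a neutral pressure $\mu$ with $|\mu-\lambda/h|\leq4b|\nabla h|$.
    \begin{proof}
        The vector $\nu^+\coloneqq(-\nabla h,1)$ is an outward normal to the upper plate. Choose $z^\pm\in W$ with $z^+\cdot\nu^+=f(\nu^+)$ and $-z^-\cdot e_n=f(-e_n)$. The field
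        \[
            Z(x,t)\coloneqq z^-+\frac t{h(x)}(z^+-z^-)
        \]
        satisfies~\eqref{eq:calibration}, and
        \[
            h\Div Z=f(\nu^+)+f(-e_n)+\Bigl(z^+-\frac th(z^+-z^-)\Bigr)\cdot(\nabla h,0).
        \]
        Since $|z^\pm|\leq b$ and $|f(\nu^+)-f(e_n)|\leq b|\nabla h|$, the right-hand side differs from $\lambda$ by at most $4b|\nabla h|$. As $h\geq1$, we may take $\mu=\Div Z$.
    \end{proof}
\end{lemma}

If the field passes through the interior of~$W$, there is room to perturb it. The next lemma uses this room to absorb both the oscillation of the pressure across the gap and the divergence of a small horizontal field. That perimeter dominates divergences of small fields is familiar from the theory of total variation denoising~\cite{Meyer}.

\begin{lemma}\label{lem:flat}
    Let $q\in L^\infty(\R^d\times(0,1))$, $Q\in L^\infty(\R^d)$, and $\xi\in L^\infty(\R^d;\R^d)$ satisfy $|q|,|Q|,|\xi|\leq\kappa$, and suppose that
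    \begin{equation}\label{eq:average}
        \int_0^1q(\cdot,t)\dd t=Q+\Div\xi
    \end{equation}
    in the sense of distributions on~$\R^d$. Then $\lambda+q-Q$ is a neutral pressure for every gap with $h\equiv1$.
    \begin{proof}
        Choose $z^\pm\in W$ with $\pm z^\pm\cdot e_n=f(\pm e_n)$, let $t_0\coloneqq f(-e_n)/\lambda\in(0,1)$, and set
        \[
            z(t)\coloneqq\frac{t_0-t}{t_0}\,z^-\quad\text{on }[0,t_0],\qquad z(t)\coloneqq\frac{t-t_0}{1-t_0}\,z^+\quad\text{on }[t_0,1].
        \]
        Then $z(t)\cdot e_n=\lambda(t-t_0)$. The two coefficients above are at most $1-t$ and $t$, respectively. Since $0\in W$, this gives
        \begin{equation}\label{eq:room}
            z(t)\in\bigl(1-t(1-t)\bigr)W .
        \end{equation}
        Let $\rho(t)\coloneqq6t(1-t)$, which has integral one on $(0,1)$, and define
        \begin{align*}
            \zeta(x,t)&\coloneqq\int_0^t\bigl(q(x,s)-Q(x)-\rho(s)\Div\xi(x)\bigr)\dd s ,\\
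            Z(x,t)&\coloneqq z(t)+\bigl(\rho(t)\xi(x),\zeta(x,t)\bigr).
        \end{align*}
        By~\eqref{eq:average}, we have $|\Div\xi|\leq2\kappa$ and $\zeta(\cdot,0)=\zeta(\cdot,1)=0$. As $|\partial_t\zeta|\leq5\kappa$, we get
        \[
            |\zeta|\leq5\kappa\min\{t,1-t\}\leq10\kappa t(1-t),
        \]
        and so $|Z-z|\leq16\kappa t(1-t)=at(1-t)$. Together with~\eqref{eq:room} and the inclusion $\overline B_a\subset W$, this shows that $Z\in W$ almost everywhere. Moreover, $Z=z^-$ for $t=0$, $Z=z^+$ for $t=1$, and
        \[
            \Div Z=\lambda+\rho\Div\xi+\partial_t\zeta=\lambda+q-Q .
        \]

        Mollifying $Z$ in the variable $x$ only, we obtain Lipschitz fields which satisfy~\eqref{eq:calibration}. Their divergences converge to $\lambda+q-Q$ in $L^1(\Omega)$, and the inequalities~\eqref{eq:neutral} pass to the limit.
    \end{proof}
\end{lemma}

We now show that a minimiser fills the gap where the pressure exceeds a neutral one, and leaves it empty where the opposite holds. Given a gap~$\Omega$, a neutral pressure~$\mu$, a function $p\in L^\infty(\Omega)$, and numbers $r\geq1$ and $\eta>0$, we define
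\begin{equation}\label{eq:Apm}
    \begin{aligned}
        A_+&\coloneqq\{x\in\R^d : D_r(x)\subset\omega\text{ and }p-\mu\geq\eta\text{ a.e.\ in }\Omega\cap C_r(x)\},\\
        A_-&\coloneqq\{x\in\R^d : p-\mu\leq-\eta\text{ a.e.\ in }\Omega\cap C_r(x)\},
    \end{aligned}
\end{equation}
as well as
\[
    \Delta(r,\eta)\coloneqq2|D_r|\exp\Bigl(-\frac{\eta(r-1)}{2b}\Bigr).
\]

\begin{lemma}\label{lem:decay}
    Let $E$ minimise $F_p$ among the subsets of~$\Omega$. Then
    \begin{align*}
        |E\cap C_1(x)|&\leq\Delta(r,\eta)\quad\text{for all }x\in A_- ,\\
        |(\Omega\setminus E)\cap C_1(x)|&\leq\Delta(r,\eta)\quad\text{for all }x\in A_+ .
    \end{align*}
    \begin{proof}
        Write $C_s=C_s(x)$. All the relations below hold for almost every $s\in(0,r)$, by the cutting rules recalled in Appendix~\ref{sec:appendix}.

        Let $x\in A_-$, and set $H_s\coloneqq E\cap C_s$ and $v(s)\coloneqq|H_s|$. Cutting $E$ along $\partial C_s$ creates two interfaces of area $v'(s)$, so that
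        \[
            P_f(E\setminus C_s)+P_f(H_s)\leq P_f(E)+2bv'(s).
        \]
        By minimality and the second inequality in~\eqref{eq:neutral},
        \begin{align*}
            0\leq F_p(E\setminus C_s)-F_p(E)&\leq2bv'(s)-P_f(H_s)+\int_{H_s}p\dd y\\
            &\leq2bv'(s)+\int_{H_s}(p-\mu)\dd y\leq2bv'(s)-\eta v(s).
        \end{align*}

        Now let $x\in A_+$, and set instead $H_s\coloneqq(\Omega\setminus E)\cap C_s$ and $v(s)\coloneqq|H_s|$. The cylinder $\overline{C_s}$ does not meet the lateral wall of~$\Omega$. Up to negligible sets, $\partial^*\!H_s$ therefore consists of three parts: one on~$\Pi$, one of area $v'(s)$ on $\partial C_s$, and one in $C_s\setminus\Pi$, which belongs to $\partial^*\!E$ and on which $\nu_E=-\nu_{H_s}$. Passing from $E$ to $E\cup H_s$ creates the first two and removes the third. Hence,
        \begin{align*}
            P_f(E\cup H_s)-P_f(E)&\leq P_f(H_s,\Pi)+bv'(s)-\int_{(\partial^*\!H_s\cap C_s)\setminus\Pi}f(-\nu_{H_s})\dd\Hn\\
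            &\leq P_f(H_s,\Pi)+2bv'(s)-\int_{\partial^*\!H_s\setminus\Pi}f(-\nu_{H_s})\dd\Hn\\
            &\leq2bv'(s)+\int_{H_s}\mu\dd y ,
        \end{align*}
        by the first inequality in~\eqref{eq:neutral}. By minimality, the left-hand side is at least $\int_{H_s}p\dd y$.

        In both cases, the absolutely continuous function $v$ satisfies $\eta v\leq2bv'$ on $(0,r)$, and $v(r)\leq2|D_r|$. Integrating from $1$ to $r$ gives $v(1)\leq\Delta(r,\eta)$.
    \end{proof}
\end{lemma}

The density estimates of Lemma~\ref{lem:density} turn these bounds into inclusions. At the same time, we replace the container by a continuous pressure defined on all of~$\R^n$.

\begin{proposition}\label{prop:selection}
    For every $\Lambda>0$, there exists $c=c(n,f,\Lambda)>0$ with the following property. Let $\Omega$, $\mu$, $p$, $r$, $\eta$, and $A_\pm$ be as in~\eqref{eq:Apm}, and suppose that $\Delta(r,\eta)<c$. Let $p_i\colon\R^n\to\R$ be continuous functions such that $p_i\to p$ in $L^1(\Omega)$ and
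    \begin{equation}\label{eq:approx}
        p_i\leq\Lambda\ \text{ in }\R^n,\qquad p_i\geq-\Lambda\ \text{ in }\Omega ,\qquad p_i<0\ \text{ outside }\Omega+B_{1/i}.
    \end{equation}
    Then $F_{p_i}$ has minimisers and, for all sufficiently large~$i$, every minimiser $E_i$ satisfies
    \begin{equation}\label{eq:selection}
        A_+\times\{\tfrac12\}\subset E_i\subset(\Omega+\overline B_1)\setminus(A_-\times\R).
    \end{equation}
    \begin{proof}
        Let $r_*\leq\frac12$ and $c_*$ be the constants of Lemma~\ref{lem:density}, and set $c\coloneqq c_*/2$. By~\eqref{eq:convex-cut} and~\eqref{eq:approx}, intersecting a set with the convex body $\Omega_i\coloneqq\Omega+\overline B_{1/i}$ strictly decreases~$F_{p_i}$, unless the set is essentially contained in~$\Omega_i$. Minimisers of $F_{p_i}$ thus exist by the direct method, and they all lie in~$\Omega_i$.

        Suppose that, along a subsequence, there are minimisers $E_i$ which violate~\eqref{eq:selection}. Comparison with the empty set gives $P_f(E_i)\leq\Lambda|\Omega_1|$. Along a further subsequence, $E_i$ therefore converges in $L^1$ to a set $E\subset\Omega$. Since
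        \[
            \int_{E_i}p_i\dd y\leq\int_{E_i\cap\Omega}p\dd y+\|p_i-p\|_{L^1(\Omega)}+\Lambda|\Omega_i\setminus\Omega| ,
        \]
        the lower semicontinuity of $P_f$ yields, for every $G\subset\Omega$,
        \[
            F_p(E)\leq\liminf_{i\to\infty}F_{p_i}(E_i)\leq\lim_{i\to\infty}F_{p_i}(G)=F_p(G).
        \]
        Hence Lemma~\ref{lem:decay} applies to~$E$.

        Fix $i$ in the subsequence such that $|E_i\mathbin\triangle E|<c$. If $y=(x,t)\in A_-\times\R$, then $B_{r_*}(y)\subset C_1(x)$, so $|E_i\cap B_{r_*}(y)|<c_*$. By Lemma~\ref{lem:density}, $E_i$ has density zero at~$y$. If $y=(x,\frac12)$ with $x\in A_+$, then $B_{r_*}(y)\subset\Omega\cap C_1(x)$, so $|B_{r_*}(y)\setminus E_i|<c_*$. By the same lemma, $E_i$ has density one at~$y$. Thus $E_i$ satisfies~\eqref{eq:selection}, a contradiction.
    \end{proof}
\end{proposition}

It is important that $c$ does not depend on the width of the gap. We can already prove Theorem~\ref{thm:sharp}. A tilted plate adds the convex function $\lambda/h$ to the potential, and the sum can have many wells.

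\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
    Fix $s_0>0$ with $\Phi''(s_0)<0$. For $\eps>0$, let $\Psi$ be the inverse of $\eps\Phi$, which is of class $C^2$ near $u_0\coloneqq\eps\Phi(s_0)$. We fix $\eps$ so small that
    \[
        \frac{\Psi''(u_0)}{\Psi'(u_0)}=-\frac{\Phi''(s_0)}{\eps\Phi'(s_0)^2}>\frac3\lambda .
    \]
    Set
    \[
        \Lambda_0\coloneqq u_0+\frac{2\lambda}3 ,\qquad u(s)\coloneqq\Lambda_0-\frac\lambda{3/2+s}.
    \]
    Then $u(0)=u_0$ and
    \[
        (\Psi\circ u)''(0)=\frac{16\lambda}{81}\bigl(\lambda\Psi''(u_0)-3\Psi'(u_0)\bigr)>0 .
    \]
    Choose $\tau\in(0,\frac12)$ such that $\Psi\circ u$ is defined and has positive second derivative on $J\coloneqq[-\tau,\tau]$. Then choose $\eta>0$ so small that
    \[
        \varphi(s)\coloneqq\Psi\bigl(u(s)-4\eta\cos(2\pi ks/\tau)\bigr)
    \]
    is still defined and convex on~$J$. We extend $\varphi$ to a positive convex function on~$\R$, by continuing it along its tangent lines and taking the maximum with $\frac12\min_J\varphi$.

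    For large $R$, consider the gap $\Omega$ given by
    \[
        \omega\coloneqq RJ\times[-R,R]^{d-1},\qquad h(x)\coloneqq\frac32+\frac{x_1}R ,
    \]
    and let $T\coloneqq R\tau/k$. On $\Omega$, we define
    \[
        p(x,t)\coloneqq\Lambda_0-\eps\Phi\bigl(\varphi(x_1/R)\bigr)=\frac\lambda{h(x)}+4\eta\cos\frac{2\pi x_1}T .
    \]
    If $R\geq4b/\eta$, the neutral pressure of Lemma~\ref{lem:wedge} satisfies
    \[
        \Bigl|p-\mu-4\eta\cos\frac{2\pi x_1}T\Bigr|\leq\eta .
    \]
    Taking $r\coloneqq T/6$ in~\eqref{eq:Apm}, we find that
    \begin{equation}\label{eq:stripes}
        jTe_1\in A_+ ,\qquad\{x_1=(j+\tfrac12)T\}\subset A_- ,\qquad j=0,\dots,k-1 .
    \end{equation}
    Let $\Lambda\coloneqq\Lambda_0+4\eta+1$. Neither $\Lambda$ nor $\eta$ depends on~$R$, so we may fix $R$ such that, in addition, $r\geq1$ and $\Delta(r,\eta)<c(n,f,\Lambda)$.

    To approximate $p$, choose $s_1$ with $\eps\Phi(s_1)>\Lambda_0$, and consider the convex functions
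    \[
        \widetilde\psi_i(y)\coloneqq\varphi(x_1/R)+is_1\dist(y,\Omega).
    \]
    Mollifying with an even kernel and adding a small positive multiple of $|y|^2$, we obtain smooth uniformly convex functions $\psi_i\geq\widetilde\psi_i$. We take them so close to $\widetilde\psi_i$ on $\Omega$ that $p_i\coloneqq\Lambda_0-\eps\Phi\circ\psi_i$ satisfies $|p_i-p|\leq1/i$ there. Since $\psi_i\geq s_1$ outside $\Omega+B_{1/i}$, the conditions~\eqref{eq:approx} hold.

    Fix $i$ large. By Proposition~\ref{prop:selection} and~\eqref{eq:stripes}, every minimiser of $F_{p_i}$ contains $k$ points which are pairwise separated by hyperplanes that it does not meet. It thus has positive volume and at least $k$ components. By Lemma~\ref{lem:scaling}(i), the same is true of the minimisers of~\eqref{eq:problem} for the potential $\eps\Phi\circ\psi_i$ and some volume. Lemma~\ref{lem:scaling}(ii) with $\ell=\eps$ then gives the claim for $\psi\coloneqq\psi_i(\cdot/\eps)$. Finally, if $\Phi(s)=s^\alpha$, then
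    \[
        \ell^{-1}\Phi\bigl(\psi(\cdot/\ell)\bigr)=\Phi\bigl(\ell^{-1/\alpha}\psi(\cdot/\ell)\bigr),
    \]
    and a further dilation produces any given volume.
\end{proof}

For Theorem~\ref{thm:shape}, the stripes in~\eqref{eq:stripes} must be replaced by an arbitrary pattern. We start from a form of the well-known dentability of the Euclidean ball: it can be exhausted by successively slicing off finitely many small pieces.

\begin{lemma}\label{lem:peeling}
    For every $\delta\in(0,1)$, there exist points $x_1,\dots,x_N\in\overline D_1$ and non-constant affine functions $l_1,\dots,l_N$ on~$\R^d$, with $|l_j|\leq\frac12$ on $\overline D_1$, such that the convex sets
    \[
        U_j\coloneqq\{x\in\overline D_1 : l_i(x)<0\text{ for all }i<j\},\qquad j=1,\dots,N+1,
    \]
    satisfy $U_{N+1}=\varnothing$ and $V_j\coloneqq U_j\setminus U_{j+1}\subset\overline D_\delta(x_j)$ for $j\leq N$.
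    \begin{proof}
        Let $\eps\coloneqq\delta^2/5$. Choose points $x_j\in\overline D_1\setminus\{0\}$ such that the balls $D_\eps(x_j)$ cover $\overline D_1$, ordered so that $|x_1|\geq\dots\geq|x_N|$, and set
        \[
            l_j(x)\coloneqq\tfrac16\bigl((x-x_j)\cdot x_j+\eps\bigr).
        \]
        Given $x\in\overline D_1$, pick $i$ with $|x-x_i|<\eps$. Then $l_i(x)\geq0$, so $x\notin U_{N+1}$. Furthermore, if $x\in V_j$, then $i\geq j$, whence $|x|\leq|x_j|+\eps$. Since also $l_j(x)\geq0$, we obtain
        \[
            |x-x_j|^2=|x|^2-|x_j|^2-2(x-x_j)\cdot x_j\leq2\eps+\eps^2+2\eps\leq\delta^2 .\qedhere
        \]
    \end{proof}
\end{lemma}

Over each of the sets $U_j$ we now place a convex layer, in such a way that the layers are nested.

\begin{proposition}\label{prop:layers}
    Let $X\subset\overline D_1$ be compact and non-empty, and let $\delta\in(0,1)$. There exist $N\in\N$, $M\geq1$, and $\beta>0$ such that the following holds for all sufficiently large~$R$. There are convex sets
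    \[
        \overline D_1\times[0,1]=K_0\supset K_1\supset\dots\supset K_N ,
    \]
    a function $Q$, and a vector field $\xi$ on~$\R^d$, such that
    \[
        q\coloneqq-2\chi_{K_0}+\sum_{j=1}^N2^{j+1}\chi_{K_j}
    \]
    satisfies~\eqref{eq:average}, the bounds $|q|,|Q|,R|\xi|\leq M$ hold, and, for $x\in\overline D_1$,
    \begin{equation}\label{eq:signs}
        Q(x)\geq R^{\beta-1}\ \text{ if }\dist(x,X)\leq\delta ,\qquad Q(x)\leq-R^{\beta-1}\ \text{ if }\dist(x,X)>3\delta .
    \end{equation}
    \begin{proof}
        We use the notation of Lemma~\ref{lem:peeling}; note that $V_1,\dots,V_N$ partition $\overline D_1$. Let $\sigma_j\coloneqq1$ if $\dist(x_j,X)\leq2\delta$, and $\sigma_j\coloneqq0$ otherwise. For $R\geq4^{2^N}$, we introduce the scales
        \[
            \alpha_j\coloneqq R^{2^{-j}-1},\qquad j=0,\dots,N .
        \]
        They satisfy $\alpha_0=1$, $\alpha_N=R^{\beta-1}$ with $\beta\coloneqq2^{-N}$, and
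        \begin{equation}\label{eq:scales}
            \alpha_j\leq\frac{\alpha_{j-1}}4 ,\qquad\frac{\alpha_j^2}{\alpha_{j-1}}=\frac1R ,\qquad j=1,\dots,N .
        \end{equation}
        Define the affine functions
        \[
            L_0\coloneqq-2 ,\qquad L_j\coloneqq\sigma_j\alpha_{j-1}l_j-2\alpha_j ,\qquad u_j\coloneqq L_j-L_{j-1},\qquad j=1,\dots,N .
        \]

        We first construct the layers. For $j\geq1$, we have $|L_j|\leq\alpha_{j-1}$ on $\overline D_1$ by~\eqref{eq:scales}, and $L_{j-1}\leq-2\alpha_{j-1}$ on $U_j$ by the definition of this set. Hence $u_j\geq\alpha_{j-1}$ on~$U_j$. Moreover, $u_1\leq3$ on $\overline D_1$, and for $1\leq j<N$,
        \[
            u_{j+1}\leq\alpha_j+\alpha_{j-1}\leq2\alpha_{j-1}\leq2u_j\quad\text{on }U_{j+1}.
        \]
        It follows that the convex sets
        \[
            K_j\coloneqq\{(x,t) : x\in U_j,\ 0\leq t\leq2^{-j-1}u_j(x)\},\qquad j=1,\dots,N,
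        \]
        are nested and contained in~$K_0$. Clearly $|q|\leq2^{N+2}$. The average $\overline q\coloneqq\int_0^1q(\cdot,t)\dd t$ vanishes outside $\overline D_1$, and on each piece it is a telescopic sum:
        \[
            \overline q=-2+u_1+\dots+u_j=L_j\quad\text{on }V_j .
        \]

        If $\sigma_j=0$, then $\overline q=-2\alpha_j$ on~$V_j$. If $\sigma_j=1$, then $\overline q\geq\alpha_j$ on~$V_j$, except in a narrow strip along the hyperplane $\{l_j=0\}$. To correct it there, we set
        \[
            w_j\coloneqq\sigma_j\chi_{V_j}(\alpha_j-L_j)_+ ,\qquad Q\coloneqq\overline q+\sum_{j=1}^Nw_j .
        \]
        On $V_j$, we then have $Q=\max\{L_j,\alpha_j\}\geq\alpha_N$ if $\sigma_j=1$, and $Q=-2\alpha_j\leq-\alpha_N$ if $\sigma_j=0$. This proves that $|Q|\leq1$ and, because $V_j\subset\overline D_\delta(x_j)$, it also proves~\eqref{eq:signs}.

        It remains to write the correction as a divergence. Let $v_j\coloneqq\nabla l_j/|\nabla l_j|$ and
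        \[
            \xi(x)\coloneqq-\sum_{j=1}^Nv_j\int_0^\infty w_j(x-sv_j)\dd s .
        \]
        Then $\Div\xi=-\sum_jw_j=\overline q-Q$ in the sense of distributions, which is~\eqref{eq:average}. Since $l_j\geq0$ on~$V_j$, we have $0\leq w_j\leq3\alpha_j$, and $w_j$ vanishes outside the strip $\{0\leq l_j\leq3\alpha_j/\alpha_{j-1}\}$. By~\eqref{eq:scales}, therefore,
        \[
            |\xi|\leq\sum_{j=1}^N\frac{9\alpha_j^2}{\alpha_{j-1}|\nabla l_j|}=\frac9R\sum_{j=1}^N\frac1{|\nabla l_j|}.
        \]
        The last sum does not depend on~$R$, and the proof is complete.
    \end{proof}
\end{proposition}

The final ingredient is the approximation of step functions by polynomials. It combines two classical ideas: the approximation of convex surfaces by algebraic ones~\cite{Hammer}, and the construction of a convex function from nested sublevel sets~\cite{Fenchel}.

\begin{lemma}\label{lem:polynomial}
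    Let $K_0\supset\dots\supset K_N$ be non-empty compact convex subsets of~$\R^n$, let $p=\sum_{j=0}^Nc_j\chi_{K_j}$ with $c_j>0$, and let $S\coloneqq\sum_jc_j$. For every $\eps\in(0,1)$, there exist polynomials $\psi\colon\R^n\to[0,\infty)$ and $\Phi\colon\R\to\R$, with $D^2\psi\geq\id$ and $\inf_\R\Phi'>0$, such that $p^\eps\coloneqq-\Phi\circ\psi$ satisfies
    \[
        p^\eps\leq S+1\ \text{ in }\R^n,\qquad p^\eps\geq-2\ \text{ in }K_0 ,\qquad p^\eps<0\ \text{ outside }K_0+B_\eps ,
    \]
    and $p^\eps\to p$ in $L^1(K_0)$ as $\eps\downarrow0$.
    \begin{proof}
        We claim that, for every non-empty compact convex set $K$ and every $s>0$, there is a convex polynomial $\pi\geq0$ with $\pi\leq1$ on $K$ and $\pi\geq s$ outside $K+B_\eps$. Indeed, for each $y\in\partial(K+B_\eps)$, separation provides an affine function $\gamma$ with $0\leq\gamma<1$ on $K$ and $\gamma(y)>1$. By compactness, finitely many of these functions satisfy $\max_i\gamma_i\geq1+\eps'$ on $\partial(K+B_\eps)$, for some $\eps'>0$. By convexity along rays issuing from~$K$, the same bound holds everywhere outside $K+B_\eps$. We may then take $\pi=\sum_i\gamma_i^{2k}$ with $k$ large.

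        For $j=N,N-1,\dots,0$ in turn, set
        \[
            s_j\coloneqq j+1+\max_{y\in K_j}\Bigl(|y|^2+\sum_{i>j}\pi_i(y)\Bigr),
        \]
        and let $\pi_j$ be given by the claim for $K=K_j$ and $s=s_j+1$. The polynomial $\psi\coloneqq|y|^2+\sum_j\pi_j$ satisfies $D^2\psi\geq\id$ and, since the sets are nested,
        \[
            \psi\leq s_j\ \text{ on }K_j ,\qquad\psi\geq s_j+1\ \text{ outside }K_j+B_\eps .
        \]
        Consider the continuous non-increasing function
        \[
            \Theta\coloneqq-1+\theta_0+\sum_{j=0}^Nc_j\theta_j ,\qquad\theta_j(s)\coloneqq\min\{1,(s_j+1-s)_+\}.
        \]
        It takes values in $[-1,S]$, and it equals $-1$ at $s_*\coloneqq1+\max_js_j$. Moreover, $\Theta\circ\psi=-1$ outside $K_0+B_\eps$, and $\Theta\circ\psi=p$ on $K_0$ except in the set $\bigcup_j\bigl((K_j+B_\eps)\setminus K_j\bigr)$, whose measure tends to zero with~$\eps$.

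        Finally, choose a polynomial $\Phi$ with $\inf_\R\Phi'>0$ and $|\Phi+\Theta|\leq\eps$ on $[0,s_*]$. To find one, approximate $-\Theta$ by a smooth increasing function, approximate the square root of its derivative by a polynomial~$\varpi$, and let $\Phi'$ be $\varpi^2$ plus a small positive constant. On $\{\psi\leq s_*\}$, which contains~$K_0$, we have $|p^\eps-\Theta\circ\psi|\leq\eps$. Elsewhere, $p^\eps\leq-\Phi(s_*)\leq\eps-1<0$. All the assertions follow.
    \end{proof}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:shape}]
    After dilating $X$ and decreasing~$\delta$, we may assume that $X\subset\overline D_{1/2}$ and $\delta<\frac12$, and it is enough to prove~\eqref{eq:inclusions} with $5\delta$ in place of~$\delta$. Let $M$, $\beta$, and, for large~$R$, the functions $q$, $Q$, $\xi$ be given by Proposition~\ref{prop:layers}. With $\theta\coloneqq\kappa/M$, the rescaled functions
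    \[
        q_R(x,t)\coloneqq\theta q(x/R,t),\qquad Q_R(x)\coloneqq\theta Q(x/R),\qquad\xi_R(x)\coloneqq\theta R\,\xi(x/R)
    \]
    are bounded by $\kappa$ and satisfy~\eqref{eq:average}. On the gap $\Omega\coloneqq\overline D_R\times[0,1]$, we define
    \[
        p\coloneqq\lambda+q_R ,\qquad\mu\coloneqq p-Q_R .
    \]
    By Lemma~\ref{lem:flat}, $\mu$ is a neutral pressure. Take $r\coloneqq\delta R$ and $\eta\coloneqq\theta R^{\beta-1}$ in~\eqref{eq:Apm}. Since $p-\mu=Q_R$, it follows from~\eqref{eq:signs} that
    \begin{equation}\label{eq:pattern}
        RX\subset A_+ ,\qquad\R^d\setminus(RX+D_{4\delta R})\subset A_- .
    \end{equation}
    Furthermore, for $R\geq2/\delta$,
    \[
        \Delta(r,\eta)\leq2|D_1|R^d\exp\Bigl(-\frac{\theta\delta R^\beta}{4b}\Bigr),
    \]
    which tends to zero as $R\to\infty$. The number $\Lambda\coloneqq\lambda+\kappa+2$ does not depend on~$R$, so we may fix $R\geq2/\delta$ such that $\Delta(r,\eta)<c(n,f,\Lambda)$.

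    Since $\lambda\geq2a>2\theta$, the function $p$ is a linear combination, with positive coefficients, of the characteristic functions of nested convex sets, the largest of which is~$\Omega$. Discarding the empty sets and replacing the others by their closures changes $p$ only on a null set. The sum of the remaining coefficients is at most $\lambda+\kappa$. Hence, Lemma~\ref{lem:polynomial} with $\eps=1/i$ provides functions $p_i=-\Phi_i\circ\psi_i$ which satisfy the hypotheses of Proposition~\ref{prop:selection}. Fix $i$ large. By~\eqref{eq:selection} and~\eqref{eq:pattern}, every minimiser $E$ of $F_{p_i}$ satisfies
    \[
        RX\times\{\tfrac12\}\subset E\subset(RX+D_{4\delta R})\times[-1,2].
    \]
    In particular, $|E|>0$. We translate $p_i$ and its minimisers by $-\frac12e_n$. As $\delta R\geq2$, the translated minimisers satisfy
    \[
        X\subset R^{-1}E\subset X+B_{5\delta}.
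    \]

    By Lemma~\ref{lem:scaling}(i), these inclusions hold for every minimiser of~\eqref{eq:problem} for the translated potential $\Phi_i\circ\psi_i$ and a certain volume $m_0>0$. Lemma~\ref{lem:scaling}(ii) transfers them to the volume~$m$, with $\ell=R(m/m_0)^{1/n}$. The dilated potential is again of the form $\Phi\circ\psi$, with $\inf_\R\Phi'>0$ and $\psi$ a uniformly convex polynomial. Multiplying $\psi$ by a constant, and rescaling the argument of $\Phi$ accordingly, we arrange that $D^2\psi\geq\id$.
\end{proof}

\appendix

\section{Cutting rules and density estimates}\label{sec:appendix}

Our reference for sets of finite perimeter is~\cite{Maggi}. Sets contained in a fixed ball and with uniformly bounded perimeter form a compact family in~$L^1$, and $P_f$ is lower semicontinuous for this convergence~\cite[Theorems~12.26 and~20.1]{Maggi}.

Let $G_s$ denote either the cylinders $C_s(x)$ or the balls $B_s(y)$. Let $H$ be a set of finite volume and finite perimeter, identified with its points of density one. By the coarea formula, $v(s)\coloneqq|H\cap G_s|$ is absolutely continuous, and for almost every~$s$,
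\[
    v'(s)=\Hn(H\cap\partial G_s),\qquad\Hn(\partial^*\!H\cap\partial G_s)=0 .
\]
For such $s$, and up to $\Hn$-negligible sets, the reduced boundary of $H\cap G_s$ is the union of $\partial^*\!H\cap G_s$ and $H\cap\partial G_s$. That of $H\setminus G_s$ is the union of $\partial^*\!H\setminus G_s$ and $H\cap\partial G_s$. Furthermore, two disjoint sets have opposite normals almost everywhere on their common reduced boundary, and the reduced boundary of their union consists of the remaining parts~\cite[Theorem~16.3]{Maggi}.

We also use the inequality
\begin{equation}\label{eq:convex-cut}
    P_f(E\cap K)\leq P_f(E)\qquad\text{for every closed convex set }K .
\end{equation}
For $K=\{y\cdot e\leq s\}$ and almost every~$s$, it follows by applying the divergence theorem on $E\setminus K$ to a constant field $z\in W$ with $z\cdot e=f(e)$. The general case follows by intersecting countably many half-spaces and using lower semicontinuity.

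The next lemma is the usual density estimate (cf.~\cite[Theorem~21.11]{Maggi}). We include the proof because each half of it needs only a one-sided bound on the pressure.

\begin{lemma}\label{lem:density}
    Given $\Lambda>0$, set
    \[
        r_*\coloneqq\min\Bigl\{\frac12,\frac{an}{2\Lambda}\Bigr\},\qquad c_*\coloneqq|B_1|\Bigl(\frac{ar_*}{8b}\Bigr)^n .
    \]
    Let $p\colon\R^n\to\R$ be continuous and bounded above, and let $E$ minimise~$F_p$.
    \begin{itemize}
        \item If $p\leq\Lambda$ in $B_{r_*}(y)$ and $|E\cap B_{r_*}(y)|<c_*$, then $|E\cap B_{r_*/2}(y)|=0$.
        \item If $p\geq-\Lambda$ in $B_{r_*}(y)$ and $|B_{r_*}(y)\setminus E|<c_*$, then $|B_{r_*/2}(y)\setminus E|=0$.
    \end{itemize}
    \begin{proof}
        Let $H_s\coloneqq E\cap B_s(y)$ in the first case and $H_s\coloneqq B_s(y)\setminus E$ in the second, and set $v(s)\coloneqq|H_s|$. Comparing $E$ with $E\setminus B_s(y)$ or with $E\cup B_s(y)$, respectively, we obtain
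        \[
            P_f\bigl(E,B_s(y)\bigr)\leq bv'(s)+\Lambda v(s)\qquad\text{for a.e.\ }s\in(0,r_*).
        \]
        The isoperimetric inequality for the Euclidean perimeter then gives
        \[
            an|B_1|^{1/n}v^{1-1/n}\leq a\Per(H_s)\leq2bv'+\Lambda v .
        \]
        By the choice of~$r_*$, the term $\Lambda v\leq\Lambda s|B_1|^{1/n}v^{1-1/n}$ is at most half of the left-hand side. Hence $(v^{1/n})'\geq a|B_1|^{1/n}/(4b)$ almost everywhere on $\{v>0\}\cap(0,r_*)$. If $v(r_*/2)>0$, integration over $(r_*/2,r_*)$ yields $v(r_*)\geq c_*$.
    \end{proof}
\end{lemma}

\end{document}
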